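# Fractal dimension, branching and classical limit of the $q$-deformed Loewner evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing the time derivative in the Loewner equation by a $q$-derivative gives a scale-invariant growth process without the Markov property. Gherardi and Nigro introduced this model and solved it for constant driving. They observed multiple curves numerically in other cases, and expected the stochastic hull to have fractal properties depending on both $q$ and the diffusivity $\kappa$. We give a rigorous treatment. For all $\kappa>0$ and $0<q<1$, the stochastic hull has Hausdorff dimension two and zero area. The expected number of growing tips farther than $\varepsilon$ from the origin is of order $\varepsilon^{-\rho}$, where $\rho=4\log\varphi/\log(1/q)$ and $\varphi$ is the golden ratio. The same exponent governs square-root driving, which generates infinitely many lines for small $\kappa$ and only a real segment for large $\kappa$. As $q\to1$, the stochastic hull converges to the SLE trace for $\kappa\le4$ and $\kappa\ge8$.

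## 1 Introduction

Schramm-Loewner evolution (SLE) encodes a random planar curve by a differential equation for conformal maps, driven by a Brownian motion of diffusivity $\kappa$ [1]. Its geometry is well understood. The trace is a continuous curve, simple for $\kappa\le4$ and space-filling for $\kappa\ge8$ [2, 3], and its dimension is $\min(2,1+\kappa/8)$ [4].

Many variants keep the equation and change the driving function, for instance by adding jumps [5, 6]. Discrete versions built from elementary conformal maps are known to approximate SLE [7, 8]. Gherardi and Nigro [9] instead deformed the derivative, so that the maps are no longer conformal. They found the exact solution for constant driving. For square-root driving their simulations indicated infinitely many lines of zeros and poles, and for Brownian driving a cloud around the classical curve. They gave no proofs of these findings and left the fractal properties of the stochastic hull open. We know of no later work on these questions.

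Our aim is to determine this geometry. We find that the Hausdorff dimension depends on neither parameter, while the number of branches has an exponent that depends on $q$ alone. We also prove a convergence theorem for $q\to1$, although for $\kappa<8$ the dimension is discontinuous in that limit.

On a geometric sequence of times the equation is a birational recurrence, and we borrow several ideas from that subject. Counting zeros and poles through singularity patterns is the method of Halburd [10], extended to unconfined singularities in [11]. Golden-ratio degree growth occurs for other maps in [11, 12]. Our limiting measure of zeros is an analogue of the Green current, and the usefulness of keeping orbits away from indeterminacy points is familiar from [13]; see [14] for random birational maps. Here we must count zeros locally along a transcendental family of orbits, and we prove the necessary estimates directly.

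In section 2 we recall the model and state the results. Section 3 constructs the solution and describes its zeros and poles. Section 4 counts them for constant, square-root and Brownian driving. The dimension is computed in section 5, and the classical limit is treated in section 6.

## 2 Background and definition

Let $\xi$ be a continuous real function with $\xi_0=0$. The classical Loewner equation, centered at the driving point, is
$$\hat g_t(z)=z-\xi_t+\int_0^t\frac{2\,ds}{\hat g_s(z)}. \tag{1}$$
We let $z$ range over $\mathbb C^*=\mathbb C\setminus\{0\}$. The classical hull $\hat K_t$ is the compact set formed by $0$ and the points whose solution has become singular by time $t$.

By *Brownian driving* we mean $\xi=\sqrt\kappa B$ with $\kappa>0$. The trace $\gamma(t)=\lim_{y\downarrow0}\hat g_t^{-1}(iy)$ then exists and is continuous. For $\kappa\le4$ and $\kappa\ge8$, $\hat K_t$ is the union of $\gamma[0,t]$ and its mirror image [2, 3].

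For $0<q<1$ put
$$p=q^{1/2},\quad \lambda=q^{1/4},\quad \delta=1-q,\quad \varphi=\frac{1+\sqrt5}2,\quad \rho=\frac{4\log\varphi}{\log(1/q)},$$
so that $\lambda^{-\rho}=\varphi$. With the $q$-derivatives written out, the equation of [9] reads
$$g_t=g_{qt}+\frac{2\delta t}{g_{pt}}-(\xi_t-\xi_{qt}),\qquad \lim_{t\downarrow0}g_t(z)=z. \tag{2}$$
We shall see that it has a unique solution, meromorphic in $z\in\mathbb C^*$. Its hull is
$$K_t=\{0\}\cup\{z\in\mathbb C^*:\ g_s(z)=0\text{ for some }0<s\le pt\}.$$
This set is symmetric about the real axis, and its part in the upper half plane $\mathbb H$ is the hull of [9]. The zeros of $g$ are its growing tips.

We prove the following four statements. Zeros are counted with multiplicity, and $\asymp$ means that the ratio stays between positive constants as $\varepsilon\to0$.

- **(Dimension)** For Brownian driving and any $q\in(0,1)$, the following holds almost surely for all $t>0$. The hull $K_t$ meets $\mathbb H$ and has zero area, and
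$$\dim_{\rm H}(K_t\cap U)=2$$
for every open $U\subset\mathbb H$ that meets $K_t$.

- **(Branching)** For Brownian driving, the number $n(\varepsilon)$ of zeros of $g_1$ in $\mathbb H\cap\{|z|>\varepsilon\}$ satisfies
$$\mathbb E\,n(\varepsilon)\asymp\varepsilon^{-\rho},\qquad \lim_{\varepsilon\to0}\frac{\log n(\varepsilon)}{\log(1/\varepsilon)}=\rho\quad\text{almost surely}. \tag{3}$$

- **(Square-root driving)** Let $\xi_t=\sqrt{\kappa t}$ with $\kappa>0$. Then $g_1$ has zeros, and every open sector with vertex $0$ that contains one contains $\asymp\varepsilon^{-\rho}$ zeros of modulus greater than $\varepsilon$. For fixed $q$ and small $\kappa$, the hull contains segments in infinitely many directions in $\mathbb H$. For fixed $q$ and large $\kappa$, it is a real segment.

- **(Classical limit)** Fix $t$ and let $q\to1$. For every continuous $\xi$, we have $\sup_{z\in K_t}\operatorname{dist}(z,\hat K_t)\to0$. For Brownian driving, we also have $\sup_{s\le t}\operatorname{dist}(\gamma(s),K_t)\to0$ in probability. In particular, for $\kappa\le4$ and $\kappa\ge8$, $K_t\to\hat K_t$ in probability in the Hausdorff metric.

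Below, $B(z,r)$ is an open disc and $c,C$ are positive constants that may change from line to line. They may depend on $q$, except in section 6.

## 3 Properties

We first construct the solution. Let $\mathcal U$ be the separable Banach space of real sequences $u=(u_n)_{n\ge0}$ tending to zero, with the supremum norm. For $t>0$ and $u\in\mathcal U$ consider
$$x_n=x_{n+2}+\frac{a_n}{x_{n+1}}-(u_n-u_{n+2}),\qquad a_n=2\delta p^nt,\qquad x_n\to z. \tag{4}$$
This is (2) when $x_n=g_{p^nt}(z)$ and $u=u(t):=(\xi_{p^nt})_{n\ge0}$. Note that $t\mapsto u(t)$ is continuous. Summing (4) gives
$$x_n=z-u_n+\sum_{j\ge0}\frac{a_{n+2j}}{x_{n+2j+1}},\qquad \sum_{j\ge0}a_{n+2j}=2p^nt. \tag{5}$$

Let $R_m=\sup_{n\ge m}|u_n|+3\sqrt{p^mt}$, and regard (5), for $n\ge m$, as an equation for $y_n=x_n-z+u_n$. If $|z|>R_m$ and $\sup_{n\ge m}|y_n|\le\sqrt{p^mt}$, all denominators exceed $2\sqrt{p^mt}$ in modulus. The sum therefore maps this ball into its interior, with Lipschitz constant at most $1/2$. By the implicit function theorem, its fixed point is smooth in $(z,t,u)$ and holomorphic in $z$.

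Any solution tending to $z\ne0$ has $y_n=O(p^n)$, so it lies in the ball for large $m$. This proves uniqueness, and consistency between different $m$. The recurrence then defines $x_{m-1},\dots,x_0$ as meromorphic functions on $|z|>R_m$. None vanishes identically, by the case $m=0$. Since $R_m\to0$, we obtain a unique meromorphic solution on $\mathbb C^*$, and
$$|g_t(z)-z+\xi_t|\le\sqrt t\qquad\text{for }|z|>\sup_{s\le t}|\xi_s|+3\sqrt t. \tag{6}$$
The solution commutes with complex conjugation. Moreover, $g_t+\xi_t$ depends only on $\xi|_{[0,pt]}$.

Call $(z,t,u)$ *regular* if $x_n\notin\{0,\infty\}$ for all $n\ge1$. Only finitely many steps of (4) separate $x_0$ from the fixed point just constructed. Hence the regular set is open and $F(z,t,u):=x_0$ is smooth on it.

If $g_s(z)=0$, there is a largest $n$ with $g_{p^ns}(z)=0$, and that zero is regular. Thus *every point of $K_t\setminus\{0\}$ is a regular zero of some $g_s$ with $s\le pt$*. Openness of the regular set and (6) also show that $K_t$ is compact.

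We now follow the evolution along the times $t_N=p^{-N}$, $N\in\mathbb Z$. Put
$$X_N=\lambda^Ng_{t_N},\qquad \alpha=2\delta/\lambda,\qquad b_N=\lambda^N(\xi_{t_N}-\xi_{t_{N-2}}).$$
Equations (4) and (5) become
$$X_N=pX_{N-2}+\frac{\alpha}{X_{N-1}}-b_N=\lambda^N(z-\xi_{t_N})+\alpha\sum_{j\ge0}\frac{p^j}{X_{N-1-2j}}. \tag{7}$$
Assume that the values $\xi_{t_N}$ are distinct. This holds for square-root driving, and almost surely for Brownian driving.

Suppose that $M$ is the first index with $X_M(z)=0$, and that this zero has order $m$. By induction in (2), $X_{M+1},X_{M+3},\dots$ have poles of order $m$ at $z$, while
$$g_{t_{M+2j}}(z)=\xi_{t_M}-\xi_{t_{M+2j}}\ne0,\qquad j\ge1.$$
Each point is therefore a zero of at most one $X_N$, and all poles arise in this way. If $Z_N$ and $P_N$ are the counting measures of the zeros and poles of $X_N$, then
$$P_{N+1}=P_{N-1}+Z_N=P_N+P_{N-1}+\frac1{2\pi}\Delta\log|X_N|. \tag{8}$$

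This is a Fibonacci recurrence with a source term, and we will use the following fact about such recurrences. Suppose that $s_N\ge0$, that $s_{N+1}=s_N+s_{N-1}+e_N$, and that $\sum_{N\ge0}\varphi^{-N}|e_N|<\infty$. Then $w_N=s_N+s_{N-1}/\varphi$ satisfies
$$w_{N+1}=\varphi w_N+e_N, \tag{9}$$
so $\varphi^{-N}w_N$ converges. The sequence $r_N=\varphi^{-N}s_N$ converges too, since $r_N=\varphi^{-N}w_N-\varphi^{-2}r_{N-1}$. Its limit is positive as soon as, for one $N$,
$$s_N>\sum_{j\ge0}\varphi^{-j-1}|e_{N+j}|. \tag{10}$$

Finally, (7) gives
$$\operatorname{Im}X_{N+1}=p\operatorname{Im}X_{N-1}-\alpha\,\frac{\operatorname{Im}X_N}{|X_N|^2}. \tag{11}$$
If two consecutive finite values $X_N(z)$ have imaginary parts of opposite signs, the signs alternate forever after. By the pattern above, $z$ is then a zero of no $X_N$, earlier or later. We call such a point *alternating*.

## 4 Special cases

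### 4.1 Constant driving function

For $\xi=0$, the solution found in [9] is
$$g_t(z)=z\prod_{j\ge0}\frac{1+2(1+p)tq^j/z^2}{1+2(1+p)tq^{j+1/2}/z^2}.$$
It has only $O(\log(1/\varepsilon))$ zeros of modulus greater than $\varepsilon$. The zero $i\sqrt{2(1+p)}$ of $g_1$ is regular and simple. The derivative there is real, because $g_1$ preserves the imaginary axis.

By the implicit function theorem, whenever $\sup_{[0,1]}|\xi|$ is small enough, $g_1$ has a nearby zero $z_*$ with
$$z_*\in\mathbb H,\qquad z_*g_1'(z_*)\notin\mathbb R. \tag{12}$$

### 4.2 Square-root driving function

Let $\xi_t=\sqrt{\kappa t}$. Then $b_N=b:=\sqrt\kappa(1-p)>0$. Uniqueness gives $g_t(z)=\sqrt t\,g_1(z/\sqrt t)$, so $X_N(z)=g_1(\lambda^Nz)$. The hull is the union of the segments $[0,\lambda\sqrt t\,z]$ over the zeros $z$ of $g_1$.

Let $E$ be the open set of points at which some two consecutive $X_N$ are finite with negative real parts. By (7), all later values have real part less than $-b$, and eventually $|X_N|\le p|X_{N-2}|+\alpha/b+b$. Thus $E$ contains no zero or pole of any $X_N$, and
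$$\limsup_{N\to\infty}\big|\log|X_N(z)|\big|\le C\qquad(z\in E), \tag{13}$$
with $C$ independent of $z$. The initial condition shows that $E$ contains the left half plane.

*Upper bound and existence of zeros.* The function $f(w)=g_1(1/w)$ is meromorphic on $\mathbb C$ and satisfies
$$f(w)=pf(\lambda^2w)+\alpha/f(\lambda w)-b.$$
Its Nevanlinna characteristic [15] therefore obeys $T(r)\le T(\lambda r)+T(\lambda^2r)+O(1)$. Since $\lambda^\rho+\lambda^{2\rho}=1$, induction gives $T(r)=O(r^\rho)$. Hence $g_1$ has $O(\varepsilon^{-\rho})$ zeros of modulus greater than $\varepsilon$.

If $g_1$ had no zeros, it would have no poles in $\mathbb C^*$ either. Hadamard's theorem would give $f(w)=e^{\psi(w)}/w$ for a polynomial $\psi$. Then (13) at $z=-1$ would force $\operatorname{Re}\psi(-\lambda^{-N})=N\log(1/\lambda)+O(1)$, which no polynomial satisfies.

*Absence of cancellation.* We claim that, for a large constant $A$,
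$$\min\big(|X_{N-1}(z)|,\,|X_N(z)|^{-1}\big)\le A\qquad\text{for all }z\text{ and }N. \tag{14}$$
By continuity we may assume that $z$ is a zero of no $X_k$. Put $y_j=p^jX_{N-2j}$ and $v_j=p^jX_{N-1-2j}$. Running (7) backwards gives
$$y_{j+1}=y_j+p^jb-\frac{\alpha p^{2j}}{v_j},\qquad v_{j+1}=v_j+p^jb-\frac{\alpha p^{2j+1}}{y_{j+1}}.$$
Suppose that $|y_0|<1/A$ and $|v_0|>A$. As long as $|v_0|,\dots,|v_j|\ge A/2$, we have
$$y_{i+1}=b(1+p+\dots+p^i)+O(1/A),\qquad i\le j.$$
For large $A$ this gives $|y_{i+1}|\ge b/2$, and so $v_{j+1}=v_0+O(1)$, uniformly in $j$ and $A$. By induction, $|v_j|\ge A/2$ and $|y_j|\le C$ for all $j$. But $y_j\to\lambda^Nz$ and $v_j\to\lambda^{N-1}z$, a contradiction for large $A$.

This proves (14). With (7) it yields, uniformly in $z$ and $N$,
$$\log^+|X_{N+1}|=\log^+|X_{N-1}|+\log^+|1/X_N|+O(1). \tag{15}$$

*Lower bound.* Let $z_*$ be a zero of $X_0=g_1$, and let $0<r<|z_*|/4$. At $z_*$, the function $X_1$ has a pole and $X_2=-b$, so $E$ accumulates there. For $z_0\in E\cap B(z_*,r)$ consider the local characteristic
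$$T_N(r)=\int\log^+\frac r{|z-z_0|}\,dP_N(z)+\frac1{2\pi}\int_0^{2\pi}\log^+|X_N(z_0+re^{i\theta})|\,d\theta .$$
By (8), (15) and Jensen's formula, at either radius $r$ or $2r$,
$$T_{N+1}=T_N+T_{N-1}-\log|X_N(z_0)|+O(1).$$
By (13), the source term is eventually bounded by a constant independent of $z_0$. On the other hand, $T_N(r)\ge\log(r/|z_0-z_*|)$ for odd $N>0$. Choosing $z_0$ close enough to $z_*$ therefore ensures (10). For large $N$ we obtain
$$T_N(r)\ge c\varphi^N,\qquad T_N(2r)\le C\varphi^N. \tag{16}$$

Let $D=B(z_0,2r)$, and suppose that $(Z_N+P_N)(D)=o(\varphi^N)$ along a subsequence. The Poisson–Jensen formula writes $\varphi^{-N}\log|X_N|$ as a harmonic function $h_N$ plus the Green potential of a signed measure of total variation $o(1)$. This potential tends to zero in $L^1(D)$, and in $L^1$ of the circle $|z-z_0|=r$.

By (13) and the second bound in (16), the boundary data of $h_N$ are bounded in $L^1$, so the $h_N$ are locally bounded. Every limit vanishes on $E\cap D$ by (13), and hence on $D$. The second term of $T_N(r)$ is thus $o(\varphi^N)$. So is the first, because a fixed neighborhood of $z_0$ contains no poles. This contradicts (16).

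Consequently, for large $N$,
$$\sum_{k\le N}Z_k(D)\ge(Z_N+P_N)(D)\ge c\varphi^N. \tag{17}$$
Here $Z_k(D)$ counts the zeros of $g_1$ in $\lambda^kD$. These discs have bounded overlap, and for small $r$ they lie in any given open sector containing $z_*$. This gives the lower bound $c\varepsilon^{-\rho}$ in that sector.

*Small $\kappa$.* Take $z_*$ as in (12). At $z=(1+s)z_*$, with $s\ne0$ real and small,
$$X_0=s\,z_*g_1'(z_*)+O(s^2),\qquad X_1=\alpha/X_0+O(1).$$
Such a point is alternating. By (17), every neighborhood of $z_*$ contains infinitely many zeros of the $X_N$. Those close to $z_*$, other than $z_*$ itself, must therefore lie off the ray through $z_*$. They determine infinitely many directions.

*Large $\kappa$.* Put $Y_N=X_N/\sqrt\kappa$, $w=z/\sqrt\kappa$ and $\sigma=\alpha/\kappa$, so that
$$Y_N=\lambda^Nw-1+\sigma\sum_{j\ge0}p^j/Y_{N-1-2j}.$$
We show that for small $\sigma$ no $z\in\mathbb H$ is a zero. In this argument constants depend only on $q$.

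Let $\eta=(1-\lambda)/2$. We may assume that there is a first index $k$ with $|Y_k|<\eta$. For $N\le k$ we have $Y_N=\lambda^Nw-1+O(\sigma)$. It follows that $|\lambda^kw|\ge1/3$, and then that $\sum_{N<k}|Y_N|^{-2}\le C$.

By (11), the numbers $y_N=\lambda^{-N}\operatorname{Im}Y_N$ satisfy
$$y_{N+1}=y_{N-1}-\frac{\sigma}{\lambda|Y_N|^2}\,y_N,\qquad \lim_{N\to-\infty}y_N=\operatorname{Im}w.$$
Summing gives $y_N=(1+O(\sigma))\operatorname{Im}w$ for $N\le k$, so $Y_k\ne0$. There are two cases.

- If $|Y_k|^2\le\sigma$, then $y_{k+1}\le y_{k-1}-y_k/\lambda<0$, and $z$ is alternating.
- If $|Y_k|^2>\sigma$, then successively $Y_{k+j}=\lambda^{k+j}w-1+O(\sqrt\sigma)$ for $j=1,2$. Both have real part at most $-\eta+O(\sqrt\sigma)$, so $z\in E$.

All zeros are therefore real, and the hull is a real segment. In particular, the many-line picture of [9] does not hold for all parameters.

### 4.3 Brownian driving function

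We prove (3) through a finer statement. Almost surely there is a Radon measure $\nu$ on $\mathbb C^*$ such that
$$\varphi^{-N}Z_N\to\nu\ \text{ vaguely},\qquad \operatorname{supp}\nu=\overline{\textstyle\bigcup_N\{X_N=0\}}. \tag{18}$$

Let $\mathcal F_N=\sigma(\xi_s:s\le t_N)$. Given $\mathcal F_{N-1}$, the variable $X_N(z)$ is a constant, possibly infinite, plus a real Gaussian of variance $\kappa(1-p)$. This gives the first of the following bounds, and the other two then follow from (7):
$$\begin{aligned}
\mathbb E\big[|X_N(z)|^{-1/2}\mid\mathcal F_{N-1}\big]&\le C,\\
\mathbb E\big[|X_N(z)|^{1/2}\mid\mathcal F_{N-2}\big]&\le\lambda|X_{N-2}(z)|^{1/2}+C,\\
\mathbb E|X_N(z)|^{1/2}&\le C+|\lambda^Nz|^{1/2}.
\end{aligned}\tag{19}$$

*Convergence.* Test (8) against $0\le\chi\in C_c^\infty(\mathbb C^*)$. By (19), the source term $e_N=Z_N(\chi)-P_N(\chi)$ has $L^2$ norm at most $C_\chi(1+|N|)$. For $N\to-\infty$, (6) shows that it vanishes outside an event of probability $O(e^{-c/t_N})$. By the Cauchy–Schwarz inequality,
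$$\mathbb E\sum_{N\in\mathbb Z}\varphi^{-N}|e_N|<\infty.$$
Hence $\varphi^{-N}P_N(\chi)$ converges almost surely. A countable dense family of test functions gives a vague limit $\nu$. Since $Z_N=P_{N+1}-P_{N-1}$ and $\varphi-\varphi^{-1}=1$, the measures $\varphi^{-N}Z_N$ have the same limit.

Moreover, $P_N(\chi)$ vanishes for all sufficiently negative $N$. Summing (9) from $-\infty$ gives
$$\mathbb E\,Z_N(\chi)\le\mathbb E\,P_{N+1}(\chi)\le C_\chi\varphi^N\qquad(N\in\mathbb Z). \tag{20}$$

*Support.* It suffices to show that every zero belongs to $\operatorname{supp}\nu$. Condition on $\mathcal F_M$, and take a zero $z_*$ of $X_M$. Let $r$ be so small that the closure of $B(z_*,r)$ lies in $\mathbb C^*$ and contains no other zero of any $X_k$ with $k\le M$. For $L>0$, test (8) against
$$\chi(z)=\min\big(L,\ \log^+(r/|z-z_*|)\big).$$
By Jensen's formula, $e_N$ is the difference of the means of $\log|X_N|$ on the circles of radii $r$ and $re^{-L}$. On these circles $X_{M-1}$, $X_M$ and $1/X_M$ are bounded. The first two bounds in (19) thus give
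$$\limsup_{N\to\infty}\mathbb E\big[|e_N|\mid\mathcal F_M\big]\le C,$$
with $C$ independent of $L$.

However, $P_N(\chi)\ge L$ for $N=M+1,M+3,\dots$. If $\nu(B(z_*,r))=0$, then (10) fails for all these $N$. By Markov's inequality this has conditional probability at most $C/L$. Letting $L\to\infty$, and using countably many zeros and radii, proves (18).

*Counting.* The rescaling $(\Theta\xi)_t=\lambda^{-1}\xi_{pt}$ preserves the law of $\xi$. It is ergodic, being a time shift of the stationary Ornstein–Uhlenbeck process $e^{-s/2}\xi_{e^s}$. By uniqueness, the function $X_N$ computed from $\Theta^N\xi$ is $g_1(\lambda^Nz)$. Thus
$$\#\{\text{zeros of }g_1\text{ in }\lambda^NU\}=Z_N(U)\circ\Theta^N. \tag{21}$$
Summing (20) over annuli gives $\mathbb E\,n(\varepsilon)\le C\varepsilon^{-\rho}$. The almost sure upper bound in (3) follows from Borel–Cantelli along $\varepsilon=\lambda^N$.

For the lower bounds, let $U$ be a disc around $i\sqrt{2(1+p)}$ with closure in $\mathbb H$. Brownian motion stays uniformly small on $[0,1]$ with positive probability. By section 4.1 and (18), there are $c>0$ and $N_0$ such that the event
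$$\mathcal A=\{Z_N(U)\ge c\varphi^N\text{ for all }N\ge N_0\}$$
has positive probability. With (21), this gives $\mathbb E\,n(\varepsilon)\ge c\varepsilon^{-\rho}$.

By the ergodic theorem, the successive indices $N_j$ with $\Theta^{N_j}\xi\in\mathcal A$ satisfy $N_{j+1}/N_j\to1$ almost surely. For large $j$, the disc $\lambda^{N_j}U$ contains at least $c\varphi^{N_j}$ zeros of $g_1$. Monotonicity of $n$ completes the proof of (3).

## 5 Fractal dimension

A zero of $g_t$ depends on all the values $\xi_t,\xi_{pt},\xi_{p^2t},\dots$. Over a short time interval these have independent increments, so a single real Brownian motion can move the zero in two independent directions. We now make this precise. By (3) and scaling, we already know that almost surely $K_t$ meets $\mathbb H$ for all $t>0$.

*Charts.* At a regular zero of $F$ of order $m$ in $z$, apply the implicit function theorem to $\partial_z^{m-1}F$. All nearby zeros of order $m$ lie on the graph of a smooth function $z=\zeta(t,u)$, over a ball $V\subset(0,\infty)\times\mathcal U$. If $m=1$, the whole graph consists of zeros.

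We take $V$ so small that $\zeta$ and its first two derivatives are bounded on the doubled ball $2V$. By separability, countably many deterministic charts cover all regular zeros. Therefore $\bigcup_tK_t\setminus\{0\}$ is covered by countably many sets $\Gamma(I)$, where
$$\Gamma(t)=\zeta(t,u(t)),\qquad I=\{t:(t,u(t))\in V\}.$$
Each $I$ is a random open set.

*Zero area.* Fix a chart, and divide its time range into $O(1/h)$ intervals $[\tau,\tau+h]$. For small $h$ the intervals $p^n[\tau,\tau+h]$ are disjoint. Hence
$$W_n(r)=\xi_{p^n(\tau+r)}-\xi_{p^n\tau},\qquad0\le r\le h,$$
are independent Brownian motions with diffusivities $\kappa p^n$. The sequence
$$\tilde u_n=\xi_{p^n\tau}-\sum_{m>n}W_m(h)$$
involves only increments over the complementary intervals, so it is independent of $W$.

Put $S=\sum_n\sup_r|W_n(r)|$. Then $\|u(\tau+r)-\tilde u\|\le S$. Also $\|S\|_{L^{12}}\le C\sqrt h$, so $\mathbb P(S>h^{1/3})\le Ch^2$. Let $\mathcal L=D_u\zeta(\tau,\tilde u)$ if $(\tau,\tilde u)\in2V$, and $\mathcal L=0$ otherwise. If $S\le h^{1/3}$ and $[\tau,\tau+h]$ meets $I$, Taylor's formula gives
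$$\zeta(\tau+r,u(\tau+r))=\zeta(\tau,u(\tau))+\mathcal LW(r)+O(h^{2/3}). \tag{22}$$
Given $\tilde u$, the process $\mathcal LW$ has the law of $Q\beta$, where $\beta$ is standard planar Brownian motion and $Q$ is a real $2\times2$ matrix of bounded norm.

Let $a(r)$ be the expected area of the $r$-neighborhood of $\beta[0,1]$. Planar Brownian paths have zero area [16], so $a(r)\to0$ as $r\to0$ by dominated convergence. Applying $Q$ to a set increases the area of its $r$-neighborhood by at most a constant factor, as one sees from a maximal $r$-separated subset. Brownian scaling and (22) now give
$$\mathbb E\operatorname{Area}\Gamma(I)\le\frac Ch\big(h\,a(Ch^{1/6})+h^2\big)\longrightarrow0.$$
Thus all the hulls have zero area.

*Two independent directions.* Call a regular zero *good* if it is simple and $z^2\notin\mathbb R$. We claim that $D_u\zeta$ has real rank two at every good zero. Define
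$$c_n=a_{n-1}/x_n^2,\qquad \mu_{-1}=0,\quad\mu_0=1,\quad\mu_n=\mu_{n-2}-c_n\mu_{n-1}\quad(n\ge1).$$
Differentiate (4) with respect to $u_k$, multiply by $\mu_n$, and sum over $n\ge0$. The sum is finite, since $x_n$ does not depend on $u_k$ for $n>k$. All derivatives except that of $x_0$ cancel, leaving
$$\frac{\partial F}{\partial u_0}=-1,\qquad\frac{\partial F}{\partial u_k}=\mu_{k-2}-\mu_k=c_k\mu_{k-1}\quad(k\ge1).$$

If all these derivatives were real, all the $\mu_n$ would be real. Two consecutive $\mu_n$ cannot vanish, since their recurrence is invertible. So $c_n$, and hence $x_n^2$, would be real for infinitely many $n$. Since $x_n\to z$, this contradicts $z^2\notin\mathbb R$.

Thus $\partial_{u_0}\zeta$ and $\partial_{u_k}\zeta$ are linearly independent over $\mathbb R$ for some $k\ge1$. After shrinking $V$, we have
$$|\zeta(t,u)-\zeta(t,u')|\ge c\|u-u'\| \tag{23}$$
whenever the two points lie in $V$ and differ only in the coordinates $u_0,u_k$. We also require that $t'-t\le(t/p-t)/2$ for any two times $t<t'$ of the chart. Countably many such charts cover all good zeros.

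*Dimension of a branch.* In such a chart, take $t'=t+h$. Condition on $u(t)$ and on all $u_n(t')$ with $n\ne0,k$. The remaining coordinates $\xi_{t'}$ and $\xi_{p^kt'}$ are independent Gaussians. The first has variance $\kappa h$. The second is a value of a Brownian bridge on $[p^kt,p^{k-1}t]$, and has variance at least $\kappa p^kh/2$. Their joint density is at most $C/h$, so (23) gives
$$\mathbb P\big(t,t'\in I,\ |\Gamma(t')-\Gamma(t)|\le r\big)\le Cr^2/h.$$
For every $0<d<2$ it follows that
$$\mathbb E\iint_{I\times I}\frac{dt\,dt'}{|\Gamma(t)-\Gamma(t')|^d}\le C_d\iint\frac{dt\,dt'}{|t-t'|^{d/2}}<\infty,$$
where the last integral is over the time range of the chart. A set carrying a nonzero measure of finite $d$-energy has dimension at least $d$ [16]. Hence, almost surely, $\dim_{\rm H}\Gamma(J)=2$ for every nonempty open interval $J\subset I$.

*Good zeros are dense.* Fix $s>0$ and condition on $\xi|_{[0,ps]}$, which determines $H=g_s+\xi_s$. This nonconstant meromorphic function has countably many critical values. It is also real at only countably many points of the imaginary axis. Indeed, by reflection such points satisfy $H(z)=H(-z)$, whereas $H(z)\sim z$ at infinity.

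Since $\xi_s$ has a conditional density, almost surely all zeros of $g_s$ are simple and lie off the imaginary axis. We may assume this for all rational $s$ at once.

Now let $U\subset\mathbb H$ be an open set meeting $K_t$. It contains a regular zero of some $g_{s_0}$ with $s_0\le pt$. By Hurwitz's theorem, it contains a regular zero of $g_s$ for some rational $s<s_0$. That zero is good, so in one of our charts there is an open interval $J\ni s$ with $\Gamma(J)\subset K_t\cap U$. Therefore $\dim_{\rm H}(K_t\cap U)=2$.

## 6 Classical limit

We begin with a deterministic error estimate. For $z\notin\hat K_t$, put
$$m=\min_{s\le t}|\hat g_s(z)|,\qquad\Lambda=\exp\int_0^t\frac{2\,ds}{|\hat g_s(z)|^2},\qquad\omega=\frac{2\delta t}m+\sup_{\substack{s,s'\le t\\|s-s'|\le\delta t}}|\xi_s-\xi_{s'}|.$$
We claim that
$$\sup_{s\le t}|g_s(z)-\hat g_s(z)|\le2t\omega m^{-2}\Lambda^{16}, \tag{24}$$
provided that $\omega\le m$ and the right-hand side is at most $m/2$.

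Fix $s\le t$, and let $s_n=p^ns$, $\hat x_n=\hat g_{s_n}(z)$ and $e_n=|g_{s_n}(z)-\hat x_n|$. We have $a_{k-1}=2(s_{k-1}-s_{k+1})$, and $\hat g$ oscillates by at most $\omega$ on $[s_{k+1},s_{k-1}]$. By (1), the $\hat x_n$ therefore satisfy (5) up to an error of at most $2t\omega/m^2$. If $e_k\le m/2$ for all $k>n$, subtraction gives
$$e_n\le\frac{2t\omega}{m^2}+\sum_{k>n}\frac{2a_{k-1}}{|\hat x_k|^2}\,e_k.$$

On $[s_{k+1},s_{k-1}]$ we have $|\hat g|\le2|\hat x_k|$, and these intervals cover almost every time at most twice. The coefficients of the $e_k$ thus sum to at most $16\log\Lambda$. The discrete Gronwall inequality bounds $e_n$ by the right-hand side of (24). Since $e_n\to0$, downward induction proves the claim.

On the set $\{\operatorname{dist}(z,\hat K_t)\ge r\}$, the quantity $m$ is bounded below and $\Lambda$ is bounded above. By (24), $g_s\to\hat g_s$ there, uniformly in $z$ and $s\le t$. For $q$ near $1$, no $g_s$ with $s\le t$ vanishes on this set. This proves the first assertion about the classical limit.

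It remains to show that, for Brownian driving, zeros do occur near every point of the trace. The difficulty is that (24) gives no control on the curve itself. We obtain a bound there by showing that a map which omits zero must, with high probability, omit a second value.

*The approach to the tip.* Fix $0<s<t$ and put $\eta(y)=\hat g_s^{-1}(iy)$. We use the reverse-flow method of [2]. The derivative $(\hat g_s^{-1})'(iy)$ has the law of $h_s'(iy)$, where $dh=-2\,dt/h+\sqrt\kappa\,dB$ and $h_0(z)=z$. By Itô's formula,
$$|h_t'(iy)|^2\left(\frac{|h_t(iy)|}{\operatorname{Im}h_t(iy)}\right)^{8/\kappa}$$
is a positive local martingale starting at $1$. Hence $\mathbb E|\eta'(y)|^2\le1$, and $\int_0^1|\eta'|^2\,dy$ is almost surely finite. By Cauchy–Schwarz,
$$|\eta(y)-\gamma(s)|\le C\sqrt y,\qquad0<y\le1. \tag{25}$$
In pathwise estimates such as this one, constants may depend on the Brownian path, but not on $q$.

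Apply (24) with final time $s$ at $z=\eta(y)$, where $\delta^{1/60}\le y\le1$. Since $\partial_t\log\operatorname{Im}\hat g_t=-2/|\hat g_t|^2$, we have $m\ge y$ and $\Lambda=\operatorname{Im}z/y\le C/y$. Hölder continuity of Brownian motion gives $\omega\le C\delta^{1/3}$. The error is at most $C\delta^{1/3}y^{-18}\le C\delta^{1/60}y$. For $q$ close enough to $1$, therefore,
$$y/2\le|g_s(\eta(y))|\le2y,\qquad\delta^{1/60}\le y\le1. \tag{26}$$

*A second omitted value.* Fix a deterministic disc $D=B(w,2r)$. We shall prove that
$$\mathbb P\big(\gamma(s)\in B(w,r/2),\ K_t\cap D=\emptyset\big)\to0. \tag{27}$$
We may assume that $0\notin D$ and $s\le pt$. On this event, $g_s$ is holomorphic and omits $0$ on $D$. We claim that, outside an event of probability $o(1)$, it also omits some value $v$ with $\delta\le|v|\le2$.

Let $\mathcal O$ be the set of values in $[\xi_{ps}-1,\xi_{ps}+1]$ that $g_s+\xi_s$ omits on $D$. This set is determined by $\xi|_{[0,ps]}$. If no such $v$ exists, then either $|\xi_s-\xi_{ps}|>1$, or $\xi_s\in\mathcal O$ and $\mathcal O$ has Lebesgue measure at most $2\delta$. The first event has probability $o(1)$. The conditional density of $\xi_s$ is $O(\delta^{-1/2})$, so the second has probability $O(\sqrt\delta)$. This proves the claim.

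*The contradiction.* Suppose that $\gamma(s)\in B(w,r/2)$, and that $g_s$ is holomorphic on $D$ and omits both $0$ and such a value $v$. We show that, for almost every path, this is impossible once $q$ is close enough to $1$. This will prove (27).

Choose $y_0\le1$, independent of $q$, with $\eta((0,y_0])\subset B(w,r)$. Schottky's theorem, in the form of [17], states that a holomorphic function $f$ on the unit disc omitting $0$ and $1$ satisfies
$$\log|f(z)|\le\frac{1+|z|}{1-|z|}\big(7+\log^+|f(0)|\big).$$
Apply it to $g_s/v$, after a Möbius change of variable taking $0$ to $\eta(y_0)$. With (26), this gives
$$\log|g_s|\le C\log(1/\delta)\qquad\text{on }B(w,3r/2).$$

Let $z_1=\eta(\delta^{1/60})$. By (26), $|g_s|\le2$ on the curve $\eta([\delta^{1/60},y_0])$. This curve joins $z_1$ to the boundary of $B(z_1,r_0)$, for some $r_0\le r/2$ independent of $q$.

Beurling's estimate [18] bounds by $C\sqrt{|z-z_1|/r_0}$ the probability that planar Brownian motion started at $z$ leaves that disc without meeting the curve. The maximum principle then gives
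$$\log|g_s(z)/2|\le C\log(1/\delta)\sqrt{|z-z_1|/r_0}.$$
Hence $|g_s|<C_1$ on $B(z_1,\ell)$, where $\ell=(\log(1/\delta))^{-2}$ and $C_1$ does not depend on $q$. The function $\psi=\log(C_1/|g_s|)$ is positive and harmonic on this disc.

By (25), the point $z_2=\eta(\delta^{1/240})$ lies within $\ell/2$ of $z_1$ for small $\delta$. Harnack's inequality gives $\psi(z_1)\le3\psi(z_2)$. But (26) shows that
$$\psi(z_1)=\tfrac1{60}\log(1/\delta)+O(1),\qquad\psi(z_2)=\tfrac1{240}\log(1/\delta)+O(1),$$
so their ratio tends to $4$. This is the required contradiction.

Covering a large ball by finitely many discs $B(w,r/2)$, we deduce from (27) that $\operatorname{dist}(\gamma(s),K_t)\to0$ in probability for each $s\in(0,t)$. Uniform continuity of $\gamma$ extends this to the supremum over $s\le t$. Together with reflection symmetry, this completes the proof.

## 7 Conclusions

The $q$-deformed Loewner equation has a unique meromorphic solution for every continuous driving function. For square-root and Brownian driving, each zero leaves a permanent sequence of poles. The resulting Fibonacci balance gives the branching exponent $\rho=4\log\varphi/\log(1/q)$, whatever the value of $\kappa>0$.

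In the stochastic case, the memory of the equation lets each tip in $\mathbb H$ diffuse in two directions. The hull therefore has dimension two and zero area for every $q<1$. For $\kappa\le4$, these two-dimensional sets nevertheless converge to a simple curve of dimension $1+\kappa/8$.

Three questions remain open. For $4<\kappa<8$, we have placed the limiting hull between the SLE trace and the classical hull, but have not decided whether it fills the swallowed regions. For square-root driving, we have not shown that a single critical value of $\kappa$ separates the two regimes. Finally, our results do not determine the dimension of the outer boundary of the stochastic hull.
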